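# Random homomorphisms and Lipschitz functions are flat on every bounded-degree expander

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Park proved that a random $\mathbb Z$-homomorphism on a regular bipartite spectral expander has range $O(\log\log n)$, provided the degree is large in terms of the spectral gap. We remove the degree assumption. More generally, we prove this bound on every bounded-degree expander, regular or not. The proof also covers $M$-Lipschitz functions, uniformly in $M$, and real-valued Lipschitz functions. Finally, we construct bounded-degree expanders on which a single height difference has variance $\Omega(\log\log n)$.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph with a root $b$. We choose $h$ uniformly, subject to $h(b)=0$, in one of three models.

* **Hom:** $G$ is bipartite, $h:V\to\mathbb Z$, and $|h(u)-h(v)|=1$ on edges. Put $M=1$.
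* **Lip:** $h:V\to\mathbb Z$ and $|h(u)-h(v)|\le M$ on edges, where $M\ge1$ is an integer.
* **Real:** $h:V\to\mathbb R$ and $|h(u)-h(v)|\le1$ on edges. Put $M=1$.

The law of the height differences does not depend on $b$. Write $\operatorname{osc}h=\max h-\min h$. A homomorphism takes exactly $\operatorname{osc}h+1$ values.

Logarithms are natural, and $B(S,r)$ is the set of vertices within distance $r$ of $S$. For $0<\delta\le1$, call $G$ a *$\delta$-expander* if $|B(S,1)|\ge(1+\delta)|S|$ whenever $|S|\le|V|/2$.

### Previous results

Peled, Samotij and Yehudayoff [PSY] proved that $\operatorname{osc}h=O(M\log\log n)$ with high probability on very strong $d$-regular expanders. They need the expander-mixing parameter $\lambda$ to be at most $cd/\log d$ for Hom, and at most $cd/(M\log(Md))$ for Lip. They asked whether flatness persists for $\lambda$ close to $d$, for larger $M$, and for real-valued functions.

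For Lip, Krueger, Li and Park [KLP] weakened the hypotheses to
$$\lambda\le d/5\le cn,\qquad M\le\min\{cd^{3/2}/(\lambda\log d),\ (\log n)^C\}.$$

For Hom, the best result is the following. A *bipartite $(n,d,\lambda)$-graph* is $d$-regular, has $n$ vertices in each part, and has second largest eigenvalue at most $\lambda$.

**Theorem (Dong–Park [DP, Theorem 1.1]).** *For every $\delta>0$ there are $d_0(\delta)$ and $C(\delta)$ such that, on every bipartite $(n,d,\lambda)$-graph with $\lambda\le(1-\delta)d$ and $d\ge d_0(\delta)$, a uniform homomorphism takes at most $C(\delta)\log\log n$ values with probability $1-o_n(1)$.*

All these results require regularity and large degree. They do not cover cubic expanders, arbitrary $M$, or the real-valued model.

In the other direction, on connected $n$-vertex graphs of bounded degree, $\operatorname{osc}h=\Omega(M\log\log n)$ with high probability. This is due to Benjamini, Yadin and Yehudayoff [BYY] for Hom, and to Işık and Park [IP] for the other two models.

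### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $G$ be a $\delta$-expander with $n\ge3$ vertices and maximum degree at most $\Delta$. In each of the three models, for every $K\ge1$,*
$$\mathbb P\left(\operatorname{osc}h>\frac{CM}{\delta}\Big(\Delta^7\log\log n+\log\frac K\delta\Big)\right)\le e^{-K}.$$

Taking $K=\log n$ and using the lower bounds above, we get $\operatorname{osc}h=\Theta(M\log\log n)$ with high probability on every family of bounded-degree expanders, uniformly in $M$. For the range on bounded-degree expanders, this answers all three questions of [PSY]. It also removes the degree hypothesis from the Dong–Park theorem.

**Corollary 2.** *For every $\delta>0$ there is $C(\delta)$ such that, for **every** $d$ and every bipartite $(n,d,\lambda)$-graph with $\lambda\le(1-\delta)d$, a uniform homomorphism takes at most $C(\delta)\log\log n$ values with probability $1-o_n(1)$.*

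The corollary uses [DP] for $d\ge d_0(\delta)$. Theorem 1 does not use [DP].

The earlier proofs rest on doubly exponential tail bounds for individual heights. On general bounded-degree expanders such bounds are false, and the $\log\log n$ term in Theorem 1 is needed even for one fixed pair of vertices.

**Theorem 3.** *There are constants $\Delta,\delta,c>0$ and bipartite $\delta$-expanders of maximum degree at most $\Delta$, with $n\to\infty$ vertices, containing vertices $a,b$ for which the uniform homomorphism satisfies*
$$\operatorname{Var}\big(h(a)-h(b)\big)\ge c\log\log n,\qquad \mathbb P\big(h(a)-h(b)\ge c\log\log n\big)\ge \frac{c}{\log n}.$$

For comparison, Heller and Spinka [HS] found a transient locally finite graph on which homomorphisms are delocalized.

### Method

We do not count contours. Instead we condition on $h(a)\ge t$ and study the conditional mean $m$ of $h$. The main step, Proposition 9, holds on any bounded-degree graph. It says that if $m$ drops by $6M$ along many disjoint short paths, then the conditioning event is very unlikely.

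To prove it, we reveal a conditioned and an unconditioned sample together, one vertex at a time, and track the slack in the Ahlswede–Daykin inequality. Each steep path lets us spend a definite amount of this slack.

The coupling comes from transport proofs of the four functions theorem [GRST]; see also [FF]. Lemma 4 uses Sheffield's cluster swapping [S]. Playing many short paths against a cost exponential in their length is in the spirit of [ABS].

## 2. Preliminaries

In Sections 2–5 the model is Hom or Lip, and $G$ is any connected graph with diameter $D\ge1$ and maximum degree at most $\Delta$, where $\Delta\ge2$. A ball of radius $r$ has at most $\Delta^{r+1}$ vertices.

Let $\Omega$ be the set of functions of the model, without the condition $h(b)=0$. For Hom we require $h(b)$ to be even, which fixes the parity of every $h(v)$. Then $\Omega$ is closed under pointwise maximum $\vee$, pointwise minimum $\wedge$, negation, and addition of even constants. Let $\mu$ be uniform on $\Omega_0=\{h\in\Omega:h(b)=0\}$.

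A *boundary condition* on a nonempty set $T\subseteq V$ is the restriction $x$ to $T$ of an element of $\Omega$. Let $Z(x)$ be the number of its extensions in $\Omega$, let $\mu_x$ be the uniform measure on them, and let $m_x(v)$ be the mean of $h(v)$ under $\mu_x$. The function $m_x$ is $M$-Lipschitz.

We use two standard facts about a finite distributive lattice.

* **FKG inequality** [FKG]. Under the uniform measure, the probability of an intersection of increasing events is at least the product of their probabilities.
* **Daykin's inequality** [AD]. Any two subsets satisfy $|\mathcal A||\mathcal B|\le|\mathcal A\vee\mathcal B||\mathcal A\wedge\mathcal B|$, where $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ are the sets of pairwise joins and meets.

For $f,g\in\Omega$, call an edge $uv$ *open for $(f,g)$* if $f(u)-g(v)>M$ or $f(v)-g(u)>M$. By the Lipschitz property, $f>g$ at both ends of an open edge. Write $w\leftrightarrow T$ if a path of open edges, possibly of length zero, joins $w$ to $T$. This event is increasing in $(f,-g)$.

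**Lemma 4.** *Let $z\ge y$ be boundary conditions on $T$, and let $f\sim\mu_z$ and $g\sim\mu_y$ be independent. For every vertex $w$ and integer $\alpha$,*
$$\mu_z(h(w)\ge\alpha)-\mu_y(h(w)\ge\alpha)=\mathbb P\big(f(w)\ge\alpha>g(w),\ w\leftrightarrow T\big).$$
*In particular, the law of $h(w)$ is stochastically increasing in the boundary condition.*

*Proof.* The left side equals $\mathbb P(E_+)-\mathbb P(E_-)$, where
$$E_+=\{f(w)\ge\alpha>g(w)\},\qquad E_-=\{g(w)\ge\alpha>f(w)\}.$$
Call an edge *rigid* if it is open for $(f,g)$ or for $(g,f)$. Let $\mathcal C$ be the component of $w$ in the graph of rigid edges. The sign of $f-g$ is constant on $\mathcal C$.

Exchange $f$ and $g$ on $\mathcal C$. On an edge $uv$ leaving $\mathcal C$, each of $f(u),g(u)$ is within $M$ of each of $f(v),g(v)$. Hence both new functions lie in $\Omega$, and the set of rigid edges is unchanged. On the event $\mathcal C\cap T=\emptyset$, the exchange is therefore a measure-preserving involution that interchanges $E_+$ and $E_-$.

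On $E_-$ we have $g>f$ throughout $\mathcal C$, so $\mathcal C$ misses $T$. On $E_+$, the set $\mathcal C$ meets $T$ exactly when $w\leftrightarrow T$. The identity follows. ∎

## 3. Most vertices fluctuate

Put
$$\kappa=\Delta^{-7}\,8^{-\Delta^7},\qquad \theta=\kappa^2/256 .$$

**Lemma 5.** *Let $W\subseteq V$, and let $I_w$ ($w\in W$) be intervals of length at most $3M$. Then*
$$\mu\big(h(w)\in I_w\text{ for all }w\in W\big)\le e^{1-\kappa|W|}.$$

*Proof.* Choose a maximal $W'\subseteq W\setminus\{b\}$ such that the vertices of $U=W'\cup\{b\}$ have pairwise distances at least $7$. Then $W\subseteq B(U,6)$, so $|W'|\ge|W|\Delta^{-7}-1$.

*Step 1: centering the intervals.* For $c\in(2\mathbb Z)^U$, let
$$F(c)=\#\{h\in\Omega:\ h(b)=c_b,\ |h(w)-c_w|\le3M\text{ for all }w\in W'\}.$$
The function $F$ is bounded and integer-valued. It is invariant under negation and under adding an even constant. By Daykin's inequality,
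$$F(c)F(c')\le F(c\vee c')F(c\wedge c').$$

Take a maximizer $c$ of $F$ with least oscillation. Then $c'=\max c+\min c-c$ is a maximizer, and hence so is $c\vee c'$. The oscillation of $c\vee c'$ is at most half that of $c$. So $c$ is constant, and $\max F=F(0)$.

Each $I_w$ lies within distance $3M$ of some even integer. The probability in the lemma is therefore at most
$$\mu\big(|h(w)|\le3M\text{ for all }w\in W'\big).\tag{1}$$

*Step 2: leaving a centered interval.* Fix $w\in W'$. Let $\nu$ be $\mu$ conditioned on $|h|\le 3M$ on some subset of $W'\setminus\{w\}$. Then $\nu$ is uniform on a distributive lattice and invariant under negation. We claim that, for $0\le i\le7$,
$$\nu\big(h(v)\ge iM/2\big)\ge\pi_i:=4\cdot8^{-\Delta^i}\qquad\text{for all }v\in B(w,7-i).$$

For $i=0$ this follows from symmetry. Suppose it holds for some $i\le6$, and let $v\in B(w,6-i)$. By FKG, with probability at least $\pi_i^\Delta$ the minimum $\sigma$ of $h$ over the neighbours of $v$ is at least $iM/2$.

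The vertex $v$ is not in $U\setminus\{w\}$. So, given all other values, $h(v)$ is uniform on the values its neighbours allow. For Lip, these form an integer subinterval of $[\sigma-M,\sigma+M]$ containing $\sigma+M$. For Hom, they form $\{\sigma+1\}$ or $\{\sigma-1,\sigma+1\}$. In either case $h(v)\ge\sigma+M/2$ with conditional probability at least $1/4$. Since $\pi_i^\Delta/4\ge\pi_{i+1}$, the claim follows.

Taking $i=7$ gives $\nu(|h(w)|\le 3M)\le1-8^{-\Delta^7}$. Imposing the constraints in (1) one at a time bounds (1) by $\exp(-8^{-\Delta^7}|W'|)\le e^{1-\kappa|W|}$. ∎

For a boundary condition $x$, define the quantiles
$$\alpha_x(w)=\max\{k:\mu_x(h(w)\ge k)\ge\theta\},\qquad \beta_x(w)=\min\{k:\mu_x(h(w)\le k)\ge\theta\}.$$
Call $w$ *flexible for $x$* if $\alpha_x(w)-\beta_x(w)>M$. Flexibility is unchanged by adding an even constant to $x$. Vertices of $T$ are never flexible.

When $b\in T$ and $x(b)=0$, define the *cell* of $x$ by
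$$Q(x)=\{h\in\Omega_0:\lfloor h(v)/M\rfloor=\lfloor x(v)/M\rfloor\text{ for all }v\in T\}.$$
Since $|h|\le MD$ on $\Omega_0$, the cells for a given $T$ partition $\Omega_0$ into at most $(2D+1)^{|T|-1}$ parts.

**Lemma 6.** *If $b\in T$ and $x(b)=0$, then the number of vertices that are not flexible for $x$ is at most*
$$\frac2\kappa\Big(2+\log\frac1{\mu(Q(x))}\Big).$$

*Proof.* Let $W$ be the set of these vertices. For $w\in W$, the interval $I_w=[\beta_x(w)-M,\ \alpha_x(w)+M]$ has length at most $3M$.

The measure $\mu(\cdot\mid Q(x))$ is a mixture of measures $\mu_{x'}$. For Hom, $x'=x$. For Lip, $x'$ lies between the boundary conditions $x-M$ and $x+M$. By the monotonicity in Lemma 4, $\mu_{x'}(h(w)\notin I_w)\le2\theta$.

By Markov's inequality, conditionally on $Q(x)$, with probability at least $1/2$ at most $4\theta|W|$ vertices $w\in W$ have $h(w)\notin I_w$. Since $p\log(e/p)\le2\sqrt p$, the number of possible exceptional sets is at most
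$$\big(e/(4\theta)\big)^{4\theta|W|}\le e^{4\sqrt\theta|W|}=e^{\kappa|W|/4}.$$
Apply Lemma 5 to the complement in $W$ of each such set. This gives
$$\tfrac12\mu(Q(x))\le e^{\kappa|W|/4}\,e^{1-3\kappa|W|/4},$$
and the bound follows. ∎

## 4. The slack in Daykin's inequality

For boundary conditions $x,y$ on the same set, define
$$\Phi(x,y)=\log\frac{Z(x\vee y)\,Z(x\wedge y)}{Z(x)\,Z(y)}.$$
By Daykin's inequality, $\Phi\ge0$.

Write $H$ for entropy and $\mathrm{KL}$ for relative entropy. The *quantile coupling* $(X,Y)$ of two laws on $\mathbb Z$ applies their quantile functions to a single uniform variable. It satisfies
$$\mathbb P(X\vee Y\ge k)=\max\{\mathbb P(X\ge k),\mathbb P(Y\ge k)\}.\tag{2}$$

**Lemma 7.** *Let $x,y$ be boundary conditions on $T$, and let $u\notin T$. Let $p,q,r$ be the laws of $h(u)$ under $\mu_x,\mu_y,\mu_{x\vee y}$. Let $p'$ be a law whose support is contained in that of $p$, and let $(X,Y)$ be the quantile coupling of $p'$ and $q$. Extend $x,y$ to $T\cup\{u\}$ by $x'(u)=X$ and $y'(u)=Y$. Then*
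$$\mathbb E\,\Phi(x',y')\le\Phi(x,y)+\mathrm{KL}(p'\|p)-\mathrm{KL}\big(\mathrm{Law}(X\vee Y)\,\|\,r\big).$$

*Proof.* Let $s$ be the law of $h(u)$ under $\mu_{x\wedge y}$. We have $Z(x')=Z(x)p(X)$, and similarly for the other three terms. Hence
$$\begin{aligned}\mathbb E\,\Phi(x',y')-\Phi(x,y)&=\mathbb E\log\frac{r(X\vee Y)\,s(X\wedge Y)}{p(X)\,q(Y)}\\&=\mathrm{KL}(p'\|p)-\mathrm{KL}(\mathrm{Law}(X\vee Y)\|r)-\mathrm{KL}(\mathrm{Law}(X\wedge Y)\|s)\\&\quad+H(X)+H(Y)-H(X\vee Y)-H(X\wedge Y).\end{aligned}$$

It remains to show that the last line is at most zero. Subtracting (2) at $k+1$ from (2) at $k$ shows that $\mathbb P(X\vee Y=k)$ lies between $p'(k)$ and $q(k)$. Also
$$\mathbb P(X\vee Y=k)+\mathbb P(X\wedge Y=k)=p'(k)+q(k).$$
Concavity of $t\mapsto-t\log t$, applied for each $k$, finishes the proof. ∎

The next lemma is a quantitative strong maximum principle. It shows that the subtracted term in Lemma 7 is not too small when $m_x-m_y$ changes sign along a short flexible path.

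**Lemma 8.** *Let $x,y$ be boundary conditions on $T$. Let $P$ be a path from $u$ to $v$ with at most $\ell$ edges, all of whose vertices are flexible for both $x$ and $y$. Suppose that*
$$m_x(u)-m_y(u)\ge M,\qquad m_y(v)-m_x(v)\ge M.$$
*Then for some integer $\alpha$,*
$$\mu_{x\vee y}(h(u)\ge\alpha)\ge\max\{\mu_x(h(u)\ge\alpha),\ \mu_y(h(u)\ge\alpha)\}+\frac{\theta^{2\ell+3}}{4D}.$$

*Proof.* Put $z=x\vee y$ and $\alpha=\max\{\alpha_x(u),\alpha_y(u)\}$. By monotonicity and flexibility,
$$\mu_z(h(u)\ge\alpha)\ge\theta,\qquad\mu_x(h(u)<\alpha)\ge\theta,\qquad\mu_y(h(u)<\alpha)\ge\theta.\tag{3}$$

*Comparison with $y$.* We have
$$\sum_{k\in\mathbb Z}\big[\mu_x(h(u)\ge k)-\mu_y(h(u)\ge k)\big]=m_x(u)-m_y(u)\ge M.$$
Each of the two laws of $h(u)$ is supported in an integer interval of length $2MD$. If these intervals are disjoint, some summand equals $1$. Otherwise at most $4MD$ summands are nonzero. In both cases some summand is at least $1/(4D)$, and this remains true with $z$ in place of $x$.

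By Lemma 4, independent $f\sim\mu_z$ and $g\sim\mu_y$ therefore satisfy $\mathbb P(u\leftrightarrow T)\ge1/(4D)$. The pair $(f,-g)$ is uniform on a distributive lattice. So Lemma 4, FKG and (3) give
$$\mu_z(h(u)\ge\alpha)-\mu_y(h(u)\ge\alpha)\ge\theta^2/(4D).$$

*Comparison with $x$.* Now let $f\sim\mu_z$ and $g\sim\mu_x$ be independent. The same argument at $v$ gives $\mathbb P(v\leftrightarrow T)\ge1/(4D)$. Consider the events
$$v\leftrightarrow T,\qquad f(u)\ge\alpha,\qquad f(w)\ge\alpha_x(w)\ \ (w\in P),\qquad g(w)\le\beta_x(w)\ \ (w\in P).$$
All are increasing in $(f,-g)$, and each but the first has probability at least $\theta$. By FKG, they all hold with probability at least $\theta^{2\ell+3}/(4D)$.

When they all hold, $f-g>M$ on $P$. So each edge $ww'$ of $P$ satisfies
$$\big(f(w)-g(w')\big)+\big(f(w')-g(w)\big)>2M$$
and is open. Thus $u\leftrightarrow T$ and $f(u)\ge\alpha>g(u)$. Lemma 4 gives
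$$\mu_z(h(u)\ge\alpha)-\mu_x(h(u)\ge\alpha)\ge\theta^{2\ell+3}/(4D).\qquad∎$$

## 5. The conditional mean has few steep paths

**Proposition 9.** *There is an absolute constant $C_1$ with the following property. Let $a\ne b$, and suppose $\mu(h(a)\ge t)=e^{-L}>0$. Let $\nu=\mu(\cdot\mid h(a)\ge t)$, and let $m(v)$ be the mean of $h(v)$ under $\nu$. Suppose there are $N$ vertex-disjoint paths, each with at most $\ell$ edges, whose endpoints $u_i,v_i$ satisfy $m(u_i)-m(v_i)\ge6M$. Then*
$$N\le e^{C_1\Delta^7\ell}\,D^4\,(L+1).$$

*Proof.* We may assume $\ell\ge1$. Let $\mathcal J=\{j\in2M\mathbb Z:|j|\le2MD\}$, a set of $2D+1$ even integers, and put
$$\Psi(x,y)=\sum_{j\in\mathcal J}\Phi(x,y+j)\ge0.$$
If $(X,Y)$ is a quantile coupling, then so is $(X,Y+j)$. Thus Lemma 7 applies to all terms of $\Psi$ at once.

We construct deterministic sets $T_1\subset T_2\subset\cdots$ with $|T_k|=k+1$, and coupled random boundary conditions $x_k,y_k$ on $T_k$. The law of $x_k$ will be that of $h|_{T_k}$ under $\nu$. The law of $y_k$ will be that of $h|_{T_k}$ under $\mu$.

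*The first step.* Start with $x_0=y_0=0$ on $\{b\}$, for which $\Psi=0$. Let $T_1=\{a,b\}$. Choose the two values at $a$ by the quantile coupling of the laws of $h(a)$ under $\nu$ and $\mu$. The relative entropy of the first law with respect to the second is $L$. By Lemma 7,
$$\mathbb E\,\Psi(x_1,y_1)\le(2D+1)L.\tag{4}$$

*Properties of stage $k\ge1$.* Since $a,b\in T_k$, conditioning $\nu$ on $h|_{T_k}=x$ gives $\mu_x$, and the same is true of $\mu$. As $\mu$ is symmetric, the random function $\psi=m_{x_k}-m_{y_k}$ satisfies $\mathbb E\psi=m$. It is $2M$-Lipschitz and vanishes at $b$.

Since $\mu\ge e^{-L}\nu$, and the entropy of the partition into cells is at most $k\log(2D+1)$,
$$\mathbb E\log\frac1{\mu(Q(x_k))}\le L+\mathbb E\log\frac1{\nu(Q(x_k))}\le L+k\log(2D+1).$$
The same bound holds for $y_k$ without the term $L$.

Call one of our paths *bad* if it contains a vertex that is not flexible for $x_k$ or not flexible for $y_k$. The paths are disjoint. So by Lemma 6 the expected number of bad paths is at most
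$$S_k=\frac2\kappa\big(4+L+2k\log(2D+1)\big).$$

*The next step.* If $N<2\ell S_k$, stop. Otherwise some path is bad with probability at most $1/(2\ell)$. Fix such a path; this choice is deterministic. Let $u=u_i$ and $v=v_i$ be its endpoints. Then $u\notin T_k$, because vertices of $T_k$ are never flexible.

Let $\xi=\psi(u)-\psi(v)$, and let $\mathcal G$ be the event that the path is not bad and $\xi\ge4M$. Since always $\xi\le2M\ell$,
$$6M\le\mathbb E\xi\le4M+2M\ell\Big(\frac1{2\ell}+\mathbb P(\mathcal G)\Big).$$
Hence $\mathbb P(\mathcal G)\ge1/(2\ell)$.

Put $T_{k+1}=T_k\cup\{u\}$. Given $(x_k,y_k)$, choose the values at $u$ by the quantile coupling of the laws of $h(u)$ under $\mu_{x_k}$ and $\mu_{y_k}$. This preserves the required marginal laws. By Lemma 7 with $p'=p$, no term of $\Psi$ increases in conditional expectation.

On $\mathcal G$ there is a $j\in2M\mathbb Z$ with $\psi(v)+M\le j\le\psi(u)-M$. It lies in $\mathcal J$ because $|\psi|\le2MD$. Lemma 8 then applies to $(x_k,y_k+j)$. By (2), the two laws in the last term of Lemma 7 have total variation distance at least $\theta^{2\ell+3}/(4D)$. By Pinsker's inequality, the $j$-th term of $\Psi$ decreases in conditional expectation by at least $\theta^{4\ell+6}/(8D^2)$. Therefore
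$$\mathbb E\,\Psi(x_{k+1},y_{k+1})\le\mathbb E\,\Psi(x_k,y_k)-\frac{\theta^{4\ell+6}}{16\ell D^2}.\tag{5}$$

*Conclusion.* Since $\Psi\ge0$, (4) and (5) show that we stop at some $k\le1+48\ell D^3L\,\theta^{-4\ell-6}$. At that stage
$$N<2\ell S_k\le\frac{4\ell}\kappa\Big(4+L+4D\big(1+48\ell D^3L\,\theta^{-4\ell-6}\big)\Big).$$
Both $\log(1/\kappa)$ and $\log(1/\theta)$ are $O(\Delta^7)$, so the proposition follows. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** First consider Hom or Lip. Since $1+\delta\ge e^{\delta/2}$, every ball of radius $\lceil2\delta^{-1}\log n\rceil$ has more than $n/2$ vertices. So $D\le6\delta^{-1}\log n$.

Fix $a\ne b$ and $t>0$ with $\mu(h(a)\ge t)=e^{-L}>0$. We show that, for an absolute constant $C_2$,
$$t\le\frac{C_2M}\delta\Big(\Delta^7\log\log n+\log\frac{L+1}\delta\Big).\tag{6}$$

Let $m$ be as in Proposition 9. It is $M$-Lipschitz and $m(a)-m(b)\ge t$. So for one choice of $\varphi\in\{m,-m\}$, the maximum of $\varphi$ exceeds a median of its values by at least $t/2$. Put $I=\lceil t/(12M)\rceil-1$, and for $0\le i\le I$ let
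$$A_i=\{v:\varphi(v)\ge\max\varphi-6Mi\},\qquad\lambda_i=\log|A_i|.$$
Since $6MI<t/2$, these sets have size at most $n/2$. Also $B(A_i,1)\subseteq A_{i+1}$, so
$$\lambda_i\ge\delta i/2.\tag{7}$$

Put $\gamma=(C_1+3)\Delta^7$ and $\Lambda=\log\big(8D^4(L+1)/\delta\big)$. Suppose that $i<I$ and $\lambda_i\ge2\Lambda+2\gamma$. Let $\ell=\lfloor\lambda_i/(2\gamma)\rfloor$. Then
$$\ell\ge1,\qquad\ell\ge\lambda_i/(4\gamma),\qquad\Lambda+\gamma\ell\le\lambda_i.$$

Let $U$ be the set of vertices of $A_i$ within distance $\ell$ of $V\setminus A_{i+1}$. Greedily choose at least $|U|/\Delta^{2\ell+1}$ vertices of $U$ with pairwise distances greater than $2\ell$. Shortest paths from them to $V\setminus A_{i+1}$ are disjoint, and $m$ changes by more than $6M$ between the ends of each. Proposition 9 gives
$$|U|\le e^{\gamma\ell}D^4(L+1)=\tfrac\delta8\, e^{\Lambda+\gamma\ell}\le\tfrac\delta8|A_i|.$$

Since $B(A_i\setminus U,\ell)\subseteq A_{i+1}$, expansion gives
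$$|A_{i+1}|\ge(1+\delta)^\ell(1-\delta/8)|A_i|\ge e^{\delta\ell/4}|A_i|.$$
Consequently
$$\lambda_{i+1}\ge\Big(1+\frac\delta{16\gamma}\Big)\lambda_i.\tag{8}$$

By (7), inequality (8) holds whenever $4(\Lambda+\gamma)/\delta\le i<I$. As $\lambda_I\le\log n$, we obtain
$$I\le1+\frac{4(\Lambda+\gamma)}\delta+\frac{32\gamma}\delta\log\log n.$$
Together with $t\le12M(I+1)$ and the bound on $D$, this proves (6).

If $t$ exceeds the right side of (6) evaluated at $L=K+2\log n$, then (6) forces
$$\mathbb P\big(h(a)-h(b)\ge t\big)\le n^{-2}e^{-K}.$$
This holds for every ordered pair $(a,b)$, because the root is arbitrary. A union bound, together with $K+2\log n+1\le4K\log n$, proves the theorem for Hom and Lip.

For Real, let $h_M$ be the Lip sample with parameter $M$. Then $h_M/M$ is uniform on the points of $(M^{-1}\mathbb Z)^{V\setminus\{b\}}$ in the full-dimensional polytope of rooted real Lipschitz functions. So it converges in law to the Real sample as $M\to\infty$. The event $\{\operatorname{osc}h>\tau\}$ is open, and $C$ does not depend on $M$, so the bound passes to the limit. ∎

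**Proof of Corollary 2.** We may assume $\delta\le1$. For $d\ge d_0(\delta)$, apply the Dong–Park theorem.

Suppose $d<d_0(\delta)$. By the standard spectral bound, at least $(d-\lambda)|S|/2\ge\delta d|S|/2$ edges leave any set $S$ containing at most half the vertices. So the graph is a $(\delta/2)$-expander. Apply Theorem 1 with $\Delta=d_0(\delta)$ and $K=\log n$. ∎

## 7. Proof of Theorem 3

**Construction.** There is $\varepsilon>0$ such that, for every large even $k$, some cubic graph on $k$ vertices has at least $\varepsilon\min(|S|,k-|S|)$ edges leaving each vertex set $S$ [B]. Fix a large even $n_1$, put $n_{j+1}=n_j^2$, and take disjoint such graphs $\Gamma_1,\dots,\Gamma_J$ of orders $n_1,\dots,n_J$.

Choose $A_j\subseteq V(\Gamma_j)$ with $|A_1|=1$ and $|A_j|=n_{j-1}/2$ for $j>1$. Let $r_j=\lfloor\frac14\log_3n_j\rfloor$. At most $3n_j^{3/4}\le n_j/2$ vertices of $\Gamma_j$ lie within distance $r_j$ of $A_j$. So we can choose a set $B_j$ of $n_j/2$ vertices of $\Gamma_j$ at distance greater than $r_j$ from $A_j$.

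For each $j<J$, join $B_j$ to $A_{j+1}$ by a perfect matching. Call the resulting graph $G'$, and choose $b\in A_1$ and $a\in B_J$. Obtain $G$ by replacing each edge of each $\Gamma_j$ with $s$ parallel paths of length two, where $s$ is a large constant.

The graph $G$ is bipartite, with $V(\Gamma_j)$ and $V(\Gamma_{j+1})$ in opposite classes. Its maximum degree is at most $3s+1$, and its order $n$ satisfies $2^J=\Theta(\log n)$.

**Expansion.** Let $S\subseteq V(G)$, and let $\partial$ be the number of edges of $G$ leaving $S$. After complementing if necessary, assume that $S$ contains at most half of $V(\Gamma_J)$. Since degrees are bounded, it suffices to show that $|S|=O(\partial)$.

Put $S'=S\cap V(G')$. At most $\partial$ edges of $G'$ leave $S'$. So the numbers $\sigma_j=\min(|V(\Gamma_j)\cap S|,|V(\Gamma_j)\setminus S|)$ satisfy $\sum_j\sigma_j\le\partial/\varepsilon$.

If $S$ contains at most half of every $V(\Gamma_j)$, then $|S'|=\sum_j\sigma_j$. Otherwise, let $i<J$ be the largest index for which it contains more than half. Counting the matching edges between $\Gamma_i$ and $\Gamma_{i+1}$ gives $n_i/2\le\partial+\sigma_i+\sigma_{i+1}$, while $|S'|\le2n_i+\sum_j\sigma_j$. In both cases $|S'|=O(\partial)$.

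Every vertex of $S\setminus S'$ is adjacent to $S'$ or incident to an edge leaving $S$. Hence $|S|\le(3s+1)|S'|+\partial=O(\partial)$.

**A percolation representation.** Let $\mathcal F$ be the set of functions on $V(G')$ that vanish at $b$, change by $0$ or $\pm2$ on edges of the $\Gamma_j$, and change by $\pm1$ on matching edges. For $\omega\subseteq\bigcup_jE(\Gamma_j)$, let $\mathcal F_\omega$ consist of those functions in $\mathcal F$ that are constant on each edge of $\omega$.

The restriction $f=h|_{V(G')}$ lies in $\mathcal F$ and has probability proportional to
$$\prod_{uv\in\bigcup_jE(\Gamma_j)}\big(1+(2^s-1)\mathbf 1_{f(u)=f(v)}\big).$$
Expand the product, as in the Edwards–Sokal coupling. This couples $f$ with a random set $\omega$ whose law is proportional to $(2^s-1)^{|\omega|}|\mathcal F_\omega|$. Given $\omega$, the function $f$ is uniform on $\mathcal F_\omega$.

Fix an edge $uv$ of some $\Gamma_j$ and a set $\omega$ not containing it. Let $F_k$ count the $f\in\mathcal F_\omega$ with $f(u)-f(v)=k$. Translate the functions counted by $F_2$ and $F_{-2}$ so that $(f(u),f(v))$ equals $(2,0)$ and $(0,2)$, respectively. They then all have the same parity at each vertex, so their joins and meets obey the same edge constraints. Daykin's inequality gives $F_2F_{-2}\le F_0^2$.

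Since $F_2=F_{-2}$, it follows that $|\mathcal F_{\omega\cup\{uv\}}|\ge|\mathcal F_\omega|/3$. So, given the states of all other edges, an edge is absent from $\omega$ with probability at most $\rho=3\cdot2^{-s}$.

Let $\mathcal E_j$ be the event that some connected set $S$ in $\Gamma_j$, with $r_j\le|S|\le3n_j/4$, has no edge of $\omega$ leaving it. There are at most $n_j(3e)^k$ connected sets of size $k$. For $k\le3n_j/4$, each has at least $\varepsilon k/3$ boundary edges. Since $r_j=\Theta(\log n_j)$, a large enough constant $s$ gives
$$\mathbb P(\mathcal E_j)\le n_j\sum_{k\ge r_j}\big(3e\rho^{\varepsilon/3}\big)^k\le\frac1{n_j}\qquad\text{for all }j.$$
So with probability at least $1/2$, no $\mathcal E_j$ occurs. Fix such an $\omega$.

**Independent signs.** Every path from $A_j$ to $B_j$ in $\Gamma_j$ meets an $\omega$-cluster of size greater than $n_j/2$. Otherwise, the union of the clusters meeting a suitable initial segment of the path would have size between $r_j$ and $r_j+n_j/2$, and would witness $\mathcal E_j$. This large cluster $\mathcal C_j$ is unique. The function $f$ takes a constant value $c_j$ on it, and
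$$h(a)-h(b)=c_1+\sum_{j=1}^{J-1}(c_{j+1}-c_j)+\big(f(a)-c_J\big).\tag{9}$$

Let $U_j$ be the component of $a$ in $G'-\mathcal C_j$, taken to be empty if $a\in\mathcal C_j$. It contains $\Gamma_i$ for $i>j$. It avoids $b$ and every $\Gamma_i$ with $i<j$. Replacing $f$ by $2c_j-f$ on $U_j$ is an involution of $\mathcal F_\omega$. It fixes the first $j$ terms of (9) and negates the rest.

These maps, together with $f\mapsto-f$, generate all sign changes of the $J+1$ terms. Hence, given $\omega$ and the absolute values of the terms, their signs are independent and uniform. The $J-1$ middle terms are odd, so they are nonzero. Averaging over $\omega$ gives
$$\mathbb E\big(h(a)-h(b)\big)^2\ge\frac{J-1}2,\qquad\mathbb P\big(h(a)-h(b)\ge J-1\big)\ge2^{-J-2}.$$
Since $h(a)-h(b)$ has mean zero and $2^J=\Theta(\log n)$, the theorem follows. ∎
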